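\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\even}{\mathfrak{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{$\Z_2$--Thurston Norm and Complexity of 3--Manifolds:\\ a Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the Jaco--Rubinstein--Tillmann lower bound on the complexity of a 3--manifold, and of their description of the triangulations attaining it. The proof averages the Euler characteristics of surfaces meeting each edge at most twice, and applies directly to any triangulation.
\end{abstract}

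\section*{Prologue}

The least number of tetrahedra needed to triangulate a closed 3--manifold is called its complexity. Every triangulation bounds it from above, but sharp bounds from below are rare. Jaco, Rubinstein and Tillmann obtained such bounds from $\Z_2$--cohomology, first using a single class \cite{JRT1} and then using a subgroup of rank two \cite{JRT2}. The rank two bound is the subject of this paper.

The proof in \cite{JRT2} starts from a minimal triangulation, which is 0--efficient and has one vertex by work of Jaco and Rubinstein \cite{JR}. An Euler characteristic count shows that only edges of degree three can obstruct the bound. These are located in layered solid tori, the intersections of the solid tori are analysed, and the triangulation is modified by edge flips before a final count by cases. The analysis uses the extra hypothesis that the manifold is atoroidal. Nakamura \cite{Nak} and, independently, Jaco, Rubinstein, Spreer and Tillmann \cite{JRST} removed this hypothesis. They keep the framework of minimal triangulations, low degree edges and layered solid tori, and compress the dual surfaces near the edges that cause trouble.

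The proof below needs none of this framework. The edges on which the cohomology classes vanish are divided into two sets, using a spanning forest of an auxiliary graph. The dual surfaces are modified along \emph{all} edges of one set, and separately along all edges of the other, whether or not this simplifies them. The bound follows by averaging over the modified and the unmodified surfaces, and the same inequality settles the case of equality.

Several ingredients are borrowed. The colouring of the edges, the five types of tetrahedra, the unmodified surfaces and the observations in Section~\ref{sec:quad} are from \cite{JRT1,JRT2}. Improving a surface by giving some edges weight two is the idea of \cite{Nak,JRST}. The surfaces used here extend Nakamura's \emph{nearly canonical surfaces} by allowing discs that are not normal, including the octagons of almost normal surface theory \cite{Rub}. The closest precedent for the division into two sets is in the work of Hobkirk and Spreer \cite{HS} on $\Z_3$--classes. They divide certain edges according to a co-orientation and compress along the larger set, keeping the complement connected. No co-orientation is available here, and the standard fact that a forest is bipartite takes its place.

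\section{Definitions and results}

Let $M$ be a closed, connected 3--manifold. For a closed surface $S$ embedded in $M$, which may be disconnected or non-orientable, write $\chi_-(S)$ for the sum of $\max\{0,-\chi(F)\}$ over the components $F$ of $S$. The \emph{$\Z_2$--Thurston norm} $\norm{\varphi}$ of $\varphi\in H^1(M;\Z_2)$ is the least value of $\chi_-$ on surfaces Poincar\'e dual to $\varphi$. A dual surface $S$ is \emph{$\Z_2$--taut} if it has no sphere component and $\chi(S)=-\norm{\varphi}$. The number of tetrahedra of a triangulation $\tri$ is written $|\tri|$.

\begin{theorem}[\cite{JRT2,Nak,JRST}]\label{thm:bound}
Suppose that $M$ is a closed, connected, orientable and irreducible 3--manifold, and that $H\le H^1(M;\Z_2)$ has rank two. Then every triangulation $\tri$ of $M$ satisfies
\[
|\tri|\ \ge\ 2+\sum_{0\ne\varphi\in H}\norm{\varphi}.
\]
\end{theorem}

The \emph{canonical quadrilateral surface} $Q$ of $\tri$ is the normal surface, in general immersed and branched, that has one quadrilateral of each of the three types in every tetrahedron and no other discs. We say that $Q$ is the \emph{union} of three embedded normal surfaces if its quadrilaterals are shared out among them.

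\begin{theorem}[\cite{JRT2}]\label{thm:equality}
In the situation of Theorem~\ref{thm:bound}, equality holds if and only if $\tri$ has one vertex and $Q$ is the union of three $\Z_2$--taut surfaces dual to the three non-zero elements of $H$. In this case $\tri$ is minimal, each of the three surfaces is a one-sided Heegaard splitting surface, and all edges have even degree.
\end{theorem}

Equality does occur: it is shown in \cite{JRT2} to hold for the twisted layered loop triangulations of the spaces $S^3/Q_{8k}$.

Both theorems are deduced from the following inequality. It has weaker hypotheses and two additional non-negative terms.

\begin{theorem}\label{thm:refined}
Suppose that the closed, connected 3--manifold $M$ contains no embedded projective plane and no non-separating embedded sphere, and that $H\le H^1(M;\Z_2)$ has rank two. Let $\tri$ be a triangulation of $M$ with $v$ vertices, coloured by $H$ as in Subsection~\ref{subsec:colouring}. If $A$ and $C$ are the numbers of tetrahedra of types I and III, then
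\[
|\tri|\ \ge\ 2+\sum_{0\ne\varphi\in H}\norm{\varphi}+\frac{v-1}{2}+\frac{A+C}{4}.
\]
\end{theorem}

Section~\ref{sec:colouring} divides the edges, and Section~\ref{sec:surfaces} constructs the surfaces. Section~\ref{sec:quad} is needed only for Theorem~\ref{thm:equality}. The theorems are proved in Section~\ref{sec:proofs}. No result from the papers cited above is used.

\section{Edges coloured by $\Z_2$--cohomology classes}
\label{sec:colouring}

In Sections~\ref{sec:colouring}--\ref{sec:quad}, $M$, $H$ and $\tri$ are as in Theorem~\ref{thm:refined}. The non-zero elements of $H$ are $\varphi_1,\varphi_2,\varphi_3$, and $\{i,j,k\}=\{1,2,3\}$.

\subsection{Triangulations}

Triangulations are pseudo-simplicial: $M$ is obtained from disjoint 3--simplices by pairing their faces, and the quotient map is injective on each open simplex. Edges, faces and discs of a tetrahedron are always counted in the 3--simplex, before identifications. Put $T=|\tri|$. There are $2T$ faces and, as $\chi(M)=0$, there are $T+v$ edges. The connectedness of $M$ is used in the following form.
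\begin{itemize}
\item[$(*)$] A non-empty set of tetrahedra that is closed under passing to a neighbour across a face contains all tetrahedra.
\end{itemize}

\subsection{Rank--2 colouring of edges}
\label{subsec:colouring}

Fix a spanning tree of the 1--skeleton. Represent $\varphi_1$ and $\varphi_2$ by cellular cocycles $z_1$ and $z_2$ vanishing on this tree, and put $z_3=z_1+z_2$. An edge is \emph{even} if all three cocycles vanish on it. Otherwise exactly one cocycle $z_i$ vanishes on it, and the edge has \emph{colour $i$}. All edges of the tree are even. A face is \emph{even} if its three edges are even, and it has \emph{colour $i$} if it has one even edge and two edges of colour $i$. Every other face has one edge of each colour.

On a 3--simplex, $(z_1,z_2)$ is the coboundary of a labelling of the four vertices by elements of $\Z_2\oplus\Z_2$, and an edge is even precisely when its ends have equal labels. The multiplicities of the labels give five types of tetrahedra.
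\begin{itemize}
\item[] Type I $(2,1,1)$: There is one even edge. The two faces containing it have different colours $i$ and $j$, and the opposite edge has colour $k$.
\item[] Type II $(2,2)$: Two opposite edges are even, and the other four have one colour $i$.
\item[] Type III $(3,1)$: One face is even, and the other three edges have one colour $i$.
\item[] Type IV $(4)$: All six edges are even.
\item[] Type V $(1,1,1,1)$: The three pairs of opposite edges have the three colours.
\end{itemize}
Let $A$, $C$ and $D$ be the numbers of tetrahedra of types I, III and IV, and let $\even$ be the number of even edges.

\subsection{Blocks of even edges}

Lying in a common even face generates an equivalence relation on the even edges. Its classes are called \emph{blocks}, and their number is $b$. The even edges of a tetrahedron of type I, III or IV lie in a single block, to which the tetrahedron is said to \emph{belong}.

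\begin{lemma}\label{lem:clusters}
We have $\even\le b+C+3D$. Moreover, if an edge of a block lies in an even face, then at least two tetrahedra of type III belong to that block.
\end{lemma}

\begin{proof}
Consider the graph whose nodes are the tetrahedra of types III and IV and whose arcs are the even faces. These nodes have valence one and four respectively. Let $K$ be a component of the graph, with $C_K$ nodes of type III and $D_K$ of type IV. If $C_K=0$, then all tetrahedra have type IV by $(*)$, contradicting $\varphi_1\neq0$. The number of nodes of odd valence in $K$ is even, so $C_K\ge2$. The even edges of the tetrahedra in $K$ lie in one block, and the second claim follows.

Traverse $K$, starting at a tetrahedron of type III and entering each new tetrahedron through an even face of an earlier one. The first tetrahedron has three even edges. Each later one adds at most three if it has type IV, and none if it has type III. Hence $K$ has at most $3+3D_K\le 1+C_K+3D_K$ even edges.

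Now begin with $\even$ classes of one edge each and, for each $K$ in turn, merge the classes containing its even edges. This lowers the number of classes by at most $C_K+3D_K$, and the final classes are the blocks.
\end{proof}

A block \emph{sees} colour $i$ if one of its edges lies in a face of colour $i$. It is \emph{plain} if it sees at most one colour. Let $m$ be the number of plain blocks. Let $G$ be the graph with one node for each block and one arc for each tetrahedron of type II, joining the blocks that contain its two even edges. Loops and multiple arcs are allowed. Let $g$ be the number of components of $G$.

\begin{lemma}\label{lem:components}
Every block sees at least one colour. Moreover, $m\le b-g$ and $2g\le A+C$.
\end{lemma}

\begin{proof}
Suppose that all blocks in some component of $G$ are plain. Two blocks joined by an arc see a common colour, so there is an $i$ such that no block in the component sees a colour other than $i$. Consider the tetrahedra having an edge in one of these blocks. They are of types II, III and IV, all their even edges lie in these blocks, and all their other edges have colour $i$. Each of their faces contains an even edge, so by $(*)$ they exhaust $\tri$. Then $z_i=0$, a contradiction.

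Thus every component of $G$ contains a block that is not plain, and $m\le b-g$. A block seeing no colour would be plain and an isolated node of $G$, so there is no such block.

It remains to show that a block that is not plain has at least two tetrahedra of type I or III belonging to it. By Lemma~\ref{lem:clusters} we may assume that none of its edges lies in an even face. The block is then a single edge, and each face around this edge has a colour. The colour changes at least twice in one turn around the edge, and each change occurs in a tetrahedron of type I. These tetrahedra are distinct, since each has only one even edge.
\end{proof}

\subsection{The combinatorial bound}

Choose a spanning forest of $G$; it has $b-g$ arcs. Divide the blocks into two classes so that each arc of the forest joins different classes, and let $U$ and $U'$ be the unions of the blocks in the two classes. A tetrahedron of type II is \emph{split} if it has one even edge in $U$ and the other in $U'$. The number $B'$ of split tetrahedra is at least $b-g$. Lemmas~\ref{lem:clusters} and~\ref{lem:components} give
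\[
\even+m\ \le\ 2(b-g)+g+C+3D\ \le\ 2B'+\frac{A+C}{2}+C+3D,
\]
and therefore
\begin{equation}\label{eq:count}
A+2B'+2C+3D-\even-m\ \ge\ \frac{A+C}{2}.
\end{equation}

\section{Dual surfaces of edge weight at most two}
\label{sec:surfaces}

\subsection{Construction and Euler characteristic}

Let $W$ be a union of blocks and $\ell\in\{1,2,3\}$. Mark one point on each edge on which $z_\ell$ is non-zero, two points on each edge in $W$, and no others. Up to order, the numbers of points on the three edges of a face are
\[
(0,0,0),\quad (0,1,1),\quad (2,1,1),\quad (2,2,2)\quad\text{or}\quad(2,0,0).
\]
In the first four cases, join the points by disjoint normal arcs, that is, arcs with ends on different edges of the face. In the last case, join the two points by a \emph{returning} arc in the face. On the boundary of each 3--simplex the arcs form disjoint simple closed curves, which we span by disjoint properly embedded discs. The result is a closed embedded surface $S_\ell(W)$. Its intersection numbers with the edges agree modulo two with $z_\ell$, so it is dual to $\varphi_\ell$. The surfaces $S_\ell(\emptyset)$ are the canonical normal surfaces of \cite{JRT2}. Put
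\[
X(W)=\chi(S_1(W))+\chi(S_2(W))+\chi(S_3(W)).
\]

\begin{lemma}\label{lem:euler}
$2X(\emptyset)+X(U)+X(U')=8v-4T+2(A+2B'+2C+3D-\even)$.
\end{lemma}

\begin{proof}
Each arc is shared by two sides of discs. Hence $\chi(S_\ell(W))$ is the number of marked points minus the sum of $\frac p2-1$ over all discs, where $p$ is the number of corners of the disc. Define the \emph{cost} of a tetrahedron to be the sum of $\frac p2-1$ over the discs of all three surfaces in it. Each of the $T+v-\even$ edges that are not even meets two of the three surfaces once, and each edge in $W$ meets all three twice. Thus
\begin{equation}\label{eq:X}
X(W)=2(T+v-\even)+6|W|-(\text{total cost of the tetrahedra}).
\end{equation}

The table lists the discs by their numbers of corners, with $i,j,k$ as in the description of the types.
\begin{center}
\begin{tabular}{cc|ccc|c}
type & even edges in $W$ & $S_i(W)$ & $S_j(W)$ & $S_k(W)$ & cost\\ \hline
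I   & none & 3       & 3       & 4       & 2\\
I   & one  & 5       & 5       & 3,3     & 4\\ \hline
II  & none & --      & 4       & 4       & 2\\
II  & one  & 2       & 3,3     & 3,3     & 2\\
II  & both & 2,2     & 8       & 8       & 6\\ \hline
III & none & --      & 3       & 3       & 1\\
III & all  & 6       & 3,3,3   & 3,3,3   & 5\\ \hline
IV  & none & --      & --      & --      & 0\\
IV  & all  & 3,3,3,3 & 3,3,3,3 & 3,3,3,3 & 6\\ \hline
V   & none & 4       & 4       & 4       & 3
\end{tabular}
\end{center}
Each entry is read off by drawing the arcs on the four faces. The triangles and quadrilaterals are the usual normal discs. A bigon is bounded by two returning arcs. A pentagon is a normal triangle with a finger pushed across the even edge. The boundary of the hexagon alternates between the three normal arcs of the even face and three returning arcs. An octagon meets two opposite edges twice and the other four once.

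Now add the costs of a tetrahedron for the four choices $W=\emptyset,\emptyset,U,U'$. Up to the order of the summands, the results are
\[
\begin{array}{ll@{\qquad\quad}ll}
\text{I:} & 2+2+4+2=10, & \text{III:} & 1+1+5+1=8,\\
\text{II, split:} & 2+2+2+2=8, & \text{IV:} & 0+0+6+0=6,\\
\text{II, not split:} & 2+2+6+2=12, & \text{V:} & 3+3+3+3=12.
\end{array}
\]
The sum over all tetrahedra is $12T-2A-4B'-4C-6D$. Since $|U|+|U'|=\even$, the four instances of \eqref{eq:X} add up to
\[
8(T+v-\even)+6\even-(12T-2A-4B'-4C-6D),
\]
as claimed.
\end{proof}

\subsection{Sphere components}

Let $t(W)$ be the number of edges in $W$ that lie in the spanning tree of the 1--skeleton. Let $m_\ell(W)$ be the number of blocks in $W$ that see only the colour $\ell$.

\begin{lemma}\label{lem:spheres}
The surface $S_\ell(W)$ has at most $t(W)+m_\ell(W)$ sphere components, and
\[
\norm{\varphi_\ell}\ \le\ -\chi(S_\ell(W))+2t(W)+2m_\ell(W).
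\]
\end{lemma}

\begin{proof}
Write $S=S_\ell(W)$. Each piece into which $S$ cuts a tetrahedron or a face meets the boundary of that tetrahedron or face. So every component of $M\setminus S$ meets the 1--skeleton, and hence contains either a vertex or the middle segment of an edge in $W$.

The tree edges outside $W$ miss $S$, so the vertices lie in at most $1+t(W)$ components. In a face marked $(2,2,2)$, the three middle segments lie in one piece. Hence all middle segments of a block in $W$ lie in one component. If the block sees a colour other than $\ell$, then one of its edges lies in a face marked $(2,1,1)$, where the middle segment lies in the same piece as the opposite vertex. It follows that $M\setminus S$ has at most $1+t(W)+m_\ell(W)$ components.

Suppose that $S$ has $s$ sphere components. They all separate, so they alone cut $M$ into $s+1$ pieces, and $s\le t(W)+m_\ell(W)$. No component of $S$ is a projective plane, so $\norm{\varphi_\ell}\le\chi_-(S)=-\chi(S)+2s$.
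\end{proof}

\section{Quadrilateral surfaces and Heegaard splittings}
\label{sec:quad}

A \emph{one-sided Heegaard splitting surface} is a connected, one-sided surface whose complement is an open handlebody.

\begin{lemma}\label{lem:quad}
Suppose that $v=1$ and that $Q$ is the union of embedded normal surfaces $Q_1,Q_2,Q_3$. Then $\chi(Q_1)+\chi(Q_2)+\chi(Q_3)=2-T$, each $Q_\ell$ is a one-sided Heegaard splitting surface, and all edges have even degree.
\end{lemma}

\begin{proof}
Quadrilaterals of different types in a tetrahedron intersect, so each $Q_\ell$ has exactly one quadrilateral in each tetrahedron. Every edge therefore meets two of the surfaces once and misses the third. Together the surfaces have $2(T+1)$ vertices, $6T$ arcs and $3T$ discs, which gives the formula.

The surface $Q_\ell$ is connected by $(*)$. It cuts each tetrahedron into two prisms, each a neighbourhood of an edge missed by $Q_\ell$. So $M\setminus Q_\ell$ is an open regular neighbourhood of the wedge of circles formed by these edges, and is an open handlebody. As a handlebody has connected boundary, $Q_\ell$ is one-sided.

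Label each edge by the index of the surface that misses it. The three edges at a corner of a tetrahedron have distinct labels. Fix one end of an edge labelled $i$. Each face around the edge has a second edge at that end, and the labels of these second edges alternate between $j$ and $k$. Hence the degree is even.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

Write $N=\norm{\varphi_1}+\norm{\varphi_2}+\norm{\varphi_3}$.

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Add the inequalities of Lemma~\ref{lem:spheres} for $\ell=1,2,3$ and $W=\emptyset,\emptyset,U,U'$. We have $t(U)+t(U')=v-1$. By Lemma~\ref{lem:components}, each plain block sees exactly one colour, so the terms $m_\ell(W)$ add up to $m$. Using Lemma~\ref{lem:euler} and then \eqref{eq:count}, we obtain
\begin{align*}
4N&\le-\bigl(2X(\emptyset)+X(U)+X(U')\bigr)+6(v-1)+2m\\
&=4T-8-2(v-1)-2(A+2B'+2C+3D-\even-m)\\
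&\le 4T-8-2(v-1)-(A+C).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Every embedded sphere in $M$ bounds a ball, and so separates. Since $M$ is orientable, an embedded projective plane would have a punctured $\R P^3$ as its regular neighbourhood. Irreducibility would then force $M=\R P^3$, whose first $\Z_2$--cohomology has rank one. Hence Theorem~\ref{thm:refined} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Suppose that $T=2+N$. Theorem~\ref{thm:refined} gives $v=1$ and $A=C=0$. Then $g=0$ by Lemma~\ref{lem:components}, so there are no even edges and every tetrahedron has type V. In each tetrahedron, $S_\ell(\emptyset)$ consists of the quadrilateral missing the two edges of colour $\ell$. Thus $Q$ is the union of the three surfaces $S_\ell(\emptyset)$, and by Lemma~\ref{lem:quad} their Euler characteristics add up to $2-T=-N$. By Lemma~\ref{lem:spheres}, they have no sphere components and satisfy $\chi(S_\ell(\emptyset))\le-\norm{\varphi_\ell}$. These three inequalities must be equalities, so the surfaces are $\Z_2$--taut.

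Conversely, suppose that $v=1$ and that $Q$ is the union of $\Z_2$--taut surfaces dual to $\varphi_1,\varphi_2,\varphi_3$. Then Lemma~\ref{lem:quad} gives $-N=2-T$.

In this situation $\tri$ is minimal by Theorem~\ref{thm:bound}, and the remaining claims are part of Lemma~\ref{lem:quad}.
\end{proof}

\end{document}
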